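# A Short Proof of a Bernstein–von Mises Theorem for Generalized Fiducial Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgert and Hannig state a Bernstein–von Mises theorem for generalized fiducial distributions under local asymptotic normality. We give a short proof based on the pointwise minimum of the unnormalized fiducial density and its Gaussian approximation. Two applications of Fatou's lemma replace the usual contiguity arguments, conditioning on balls and passage through a Bayesian posterior. Read literally, the printed hypotheses do not imply the conclusion. We prove the theorem with the testing condition read at the local scale and with a growth condition on the two dominating densities. Counterexamples show that neither amendment can be omitted.

## 1. Introduction

Generalized fiducial inference produces a distribution on the parameter space without a prior. Its frequentist justification rests largely on Bernstein–von Mises (BvM) theorems, obtained under classical smoothness conditions by Hannig (2009) and Sonderegger and Hannig (2014). Theorem 3.1 of Borgert and Hannig (2024), henceforth BH, replaces those conditions by local asymptotic normality (LAN). It has since been applied to count data by Thomas and Hannig (2026).

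Our aim is a simpler proof of that theorem. The proof uses two normalizations: a Gaussian density integrates to one over the parameter, and a likelihood ratio integrates to at most one over the data. The first shows that the fiducial density is not too small, and the second that it is not too large on bounded sets. Tests dispose of the tails.

One qualification is necessary. **The statement printed in BH is false when read literally**, so we prove it with two amendments.

1. BH require tests against alternatives at a fixed distance from the truth. We read the requirement at distance $M_n/\sqrt n$, for $M_n\to\infty$. This appears to be the intended meaning: their error bound is that of van der Vaart (1998, Lemma 10.3), which concerns this distance, and their autoregressive example refers to tests against local alternatives.
2. We add a growth condition on the densities $\pi$ and $\gamma$ that dominate the Jacobian. It holds, for example, if both are integrable and bounded near the truth.

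The conclusion is unchanged. It is convergence in total variation, in any fixed dimension, with no independence assumption and no uniformity in the LAN expansion.

Section 2 reviews earlier proofs and the fiducial density. Section 3.3 contains the theorem and its proof, and Section 3.4 shows that the printed testing condition suffices for i.i.d. data with a locally bounded Jacobian. Section 4 gives the counterexamples.

## 2. Background

### 2.1. Proofs of Bernstein–von Mises results

One line of proofs shows that the unnormalized posterior density converges in $L^1$ to a Gaussian kernel. It controls the log-likelihood uniformly in the parameter, through smoothness (Bickel and Yahav, 1969; Miller, 2021) or convexity (Brunel, 2026). Kleijn and van der Vaart (2012) argue differently, but also assume an expansion that is uniform on compact sets. LAN alone does not supply such control.

The standard proof without it is due to Le Cam, in the form given by van der Vaart (1998, Theorem 10.1). That proof introduces a mixture of local alternatives, shows it to be mutually contiguous with the true law, and bounds the posterior tails under the mixture. It then conditions both the posterior and the Gaussian on a ball, bounds their distance by a triple integral using Jensen's inequality, and changes measure by contiguity once more. BH describe their proof as an adaptation of this one, based on approximating the fiducial distribution by a posterior. Their supplement was not available to us, so our comparison relies on that description.

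Our proof keeps the $L^1$ formulation of the first line under the weaker local hypothesis of the second. Its ingredients are classical. Passing to the minimum of two densities is the idea behind the lemma of Scheffé (1947). The $L^1$ approximation of likelihood ratios under LAN goes back to Le Cam (1960); see Le Cam and Yang (2000), and Jeganathan (1982) for related posterior approximations. The use of tests follows Schwartz (1965) and van der Vaart (1998). What we contribute is the arrangement, in which every expectation is taken under the true law and a data-dependent weight costs no extra step.

### 2.2. The generalized fiducial density

Let $\mathbf Y=G(\mathbf U,\theta)$ be a data generating algorithm (DGA), where $\mathbf U$ has a known law. Let $p_\theta$ be the density of the whole sample with respect to a $\sigma$-finite measure $\mu$. Under the conditions of Hannig et al. (2016), the generalized fiducial distribution (GFD) has density

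$$
r(\theta\mid\mathbf y)=\frac{p_\theta(\mathbf y)J(\mathbf y,\theta)}{\int_\Theta p_{\theta'}(\mathbf y)J(\mathbf y,\theta')\,d\theta'} . \tag{2.1}
$$

For the $l_2$ norm, $J=\det(n^{-1}H^\top H)^{1/2}$, where $H=\nabla_\theta G(\mathbf u,\theta)$ is evaluated at the $\mathbf u$ solving $\mathbf y=G(\mathbf u,\theta)$. As in BH, we start from (2.1). The proof applies to any nonnegative weight $J$.

## 3. A Bernstein–von Mises theorem for generalized fiducial distributions

### 3.1. Motivation

Let $f,g\ge0$ have finite positive integrals, and put $u=f\wedge g$. The total variation distance between two probability densities is one minus the integral of their minimum. Therefore

$$
\Big\|\frac f{\int f}-\frac g{\int g}\Big\|_{TV}
\le 1-\frac{\int u}{\max(\int f,\int g)}
\le\frac{\int(g-u)+\int(f-u)}{\int g}. \tag{3.1}
$$

Both terms on the right are small when $u$ is large. Lower bounds on $u$ need no uniformity, because they follow from Fatou's lemma. We use its version for weak convergence:

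$$
\xi_n\ge0,\quad \xi_n\rightsquigarrow\xi\qquad\Longrightarrow\qquad\liminf_n E\xi_n\ge E\xi. \tag{3.2}
$$

Indeed, $E\xi_n\ge E(\xi_n\wedge K)\to E(\xi\wedge K)$, and we may let $K\to\infty$.

### 3.2. Problem setup

The parameter set $\Theta\subseteq\mathbb R^d$ is open, and $\theta_0\in\Theta$ is the true value. The model and $J$ may depend on $n$. Functions of $(\mathbf y,\theta)$ are jointly measurable, and the suprema and events below are assumed measurable. We write $P$ and $E$ for probability and expectation under $\theta_0$. For every measurable $\psi\ge0$,

$$
E\big[\psi(\mathbf Y)/p_{\theta_0}(\mathbf Y)\big]\le\int\psi\,d\mu. \tag{3.3}
$$

Put $\theta_h=\theta_0+h/\sqrt n$, and let $R_n$ be the GFD of $h=\sqrt n(\theta-\theta_0)$. A test is a statistic with values in $[0,1]$.

### 3.3. Main result

Assumptions 1–5 are those of BH, except that we omit three requirements the proof does not use. These are the LAN expansion along nonconstant sequences $h_n\to h$, finiteness of the measures with densities $p^1_\theta,p^2_\theta$, and the choice of Lebesgue measure for $\mu$.

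**Assumption 1** (Local asymptotic normality). There are a positive definite matrix $I$ and statistics $\Delta_n\rightsquigarrow\Delta\sim N(0,I)$ such that, for each $h\in\mathbb R^d$,

$$
\log\frac{p_{\theta_h}(\mathbf Y)}{p_{\theta_0}(\mathbf Y)}=h^\top\Delta_n-\tfrac12h^\top Ih+o_P(1).
$$

**Assumption 2** (Convergence of the Jacobian). There are radii $D_n$ with $\sqrt nD_n\to\infty$ and a measurable function $\pi\ge0$ such that, with $B_n=\{\theta\in\Theta:\|\theta-\theta_0\|\le D_n\}$,

$$
\sup_{\theta\in B_n}\frac{|J(\mathbf Y,\theta)-\pi(\theta)|}{J(\mathbf Y,\theta)}\xrightarrow{P}0.
$$

**Assumption 3** (Positivity of the limit). The function $\pi$ is continuous at $\theta_0$, and $\pi(\theta_0)>0$.

**Assumption 4** (Likelihood splitting). There are a factorization $p_\theta=p^1_\theta p^2_\theta$ into nonnegative factors and an integrable $\gamma\ge0$ such that

$$
P\big(p^2_\theta(\mathbf Y)J(\mathbf Y,\theta)\le\gamma(\theta)\text{ for all }\theta\in\Theta\setminus B_n\big)\to1.
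$$

**Assumption 5** (Tests at a fixed distance). For each $\varepsilon>0$ there are tests $\delta_n$ with $E\delta_n\to0$ and a constant $c>0$ such that, whenever $\|\theta-\theta_0\|\ge\varepsilon$, both $\int(1-\delta_n)p_\theta\,d\mu$ and $\int(1-\delta_n)p^1_\theta\,d\mu$ are at most $e^{-cn(\|\theta-\theta_0\|^2\wedge1)}$.

To state the two amendments, set

$$
(q_\theta,\,w_n(\theta))=\begin{cases}(p_\theta,\ \pi(\theta)),&\theta\in B_n,\\ (p^1_\theta,\ \gamma(\theta)),&\theta\in\Theta\setminus B_n,\end{cases}
$$

and let $w_n=0$ outside $\Theta$.

**Assumption 5′** (Tests at the local scale). For each sequence $M_n\to\infty$ there are tests $\delta_n$ with $E\delta_n\to0$ and constants $c,C>0$ such that, for large $n$ and $\|\theta-\theta_0\|\ge M_n/\sqrt n$,

$$
\int(1-\delta_n)q_\theta\,d\mu\le Ce^{-cn(\|\theta-\theta_0\|^2\wedge1)}.
$$

**Assumption 6** (Growth of the dominating densities).

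- (a) The integrals $\int w_n$ grow at most polynomially in $n$.
- (b) For some $\rho_n\le1$ with $n\rho_n^2/\log n\to\infty$, the functions $w_n$ are bounded on $\|\theta-\theta_0\|\le\rho_n$, uniformly in large $n$.

Assumption 5′ is implied by Assumption 5 with $M_n/\sqrt n$ in place of $\varepsilon$. Given Assumptions 2–4, part (a) of Assumption 6 holds if $D_n\to0$ or if $\pi$ is integrable on $\bigcup_nB_n$. Part (b) holds if $nD_n^2/\log n\to\infty$ or if $\gamma$ is bounded near $\theta_0$. In particular, Assumption 6 is automatic when $D_n=n^{-a}$ with $0<a<1/2$, and when $D_n$ is a sufficiently small constant.

**Theorem 3.1.** *Under Assumptions 1–4, 5′ and 6,*

$$
\big\|R_n-N(I^{-1}\Delta_n,I^{-1})\big\|_{TV}\xrightarrow{P}0. \tag{3.4}
$$

*Proof.* By Assumptions 2 and 4, there are numbers $\eta_n\to0$ in $(0,\frac12]$ and events $A_n$ with $P(A_n)\to1$ on which

$$
|J-\pi|\le\eta_nJ\ \text{ on }B_n,\qquad p^2_\theta J\le\gamma\ \text{ on }\Theta\setminus B_n. \tag{3.5}
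$$

Define

$$
f_n(h)=1_{A_n}\frac{p_{\theta_h}(\mathbf Y)\,J(\mathbf Y,\theta_h)}{p_{\theta_0}(\mathbf Y)\,\pi(\theta_0)},\qquad
g_n(h)=e^{h^\top\Delta_n-h^\top Ih/2},\qquad u_n=f_n\wedge g_n,
$$

with $f_n(h)=0$ if $\theta_h\notin\Theta$. On $A_n$, the density of $R_n$ is proportional to $f_n$. Completing the square gives

$$
Z_n:=\int g_n\ge\int e^{-h^\top Ih/2}\,dh>0,\qquad \frac{g_n(h)}{Z_n}=\varphi(h-I^{-1}\Delta_n),
$$

where $\varphi$ is the $N(0,I^{-1})$ density. By (3.1), it suffices to show that

$$
Z_n^{-1}\int(g_n-u_n)\xrightarrow{P}0\qquad\text{and}\qquad\int(f_n-u_n)\xrightarrow{P}0.
$$

These limits also give $0<\int f_n<\infty$ with probability tending to one. Assumptions 1–3 imply that $f_n(h)/g_n(h)\to1$ in probability for each fixed $h$. Hence

$$
u_n(h)/g_n(h)\xrightarrow{P}1\qquad\text{for each fixed }h. \tag{3.6}
$$

*Step 1: the Gaussian integrates to one in $h$.* By (3.6), $u_n(h)/Z_n\rightsquigarrow\varphi(h-I^{-1}\Delta)$. Tonelli's theorem, Fatou's lemma and (3.2) give

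$$
\liminf_nE\Big[Z_n^{-1}\int u_n\Big]\ge\int E\varphi(h-I^{-1}\Delta)\,dh=1.
$$

Since $Z_n^{-1}\int u_n\le1$, the first limit follows.

*Step 2: the likelihood ratio has mean at most one.* By (3.6) and (3.2),

$$
\liminf_nEu_n(h)\ge Ee^{h^\top\Delta-h^\top Ih/2}=1 .
$$

For fixed $M$, relations (3.3) and (3.5) give, uniformly in $\|h\|\le M$,

$$
Ef_n(h)\le\frac{\pi(\theta_h)}{(1-\eta_n)\pi(\theta_0)}=1+o(1).
$$

Thus $E[f_n(h)-u_n(h)]\to0$ pointwise and boundedly on $\|h\|\le M$, and its integral over this ball tends to zero. Since this holds for every fixed $M$, it holds for some $M_n\to\infty$. By Markov's inequality,

$$
\int_{\|h\|\le M_n}(f_n-u_n)\xrightarrow{P}0 .
$$

*Step 3: the tails.* It remains to show that $T_n=\int_{\|h\|>M_n}f_n\to0$ in probability. Take the tests of Assumption 5′ for this sequence $M_n$. By (3.5), $p_\theta J\le2q_\theta w_n(\theta)$ on $A_n$ for all $\theta\in\Theta$. Apply (3.3), and split the integral at $\|h\|=\sqrt n\rho_n$. For large $n$ and some constant $C'$,

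$$
\begin{aligned}
E[(1-\delta_n)T_n]&\le\frac{2C}{\pi(\theta_0)}\int_{\|h\|>M_n}w_n(\theta_h)\,e^{-c(\|h\|^2\wedge n)}\,dh\\
&\le C'\int_{\|h\|>M_n}e^{-c\|h\|^2}\,dh+C'n^{d/2}e^{-cn\rho_n^2}\int w_n(\theta)\,d\theta .
\end{aligned}
$$

Both terms tend to zero, the second by Assumption 6. As $1-\delta_n\to1$ in probability, $T_n\to0$ in probability. ∎

**Remark 3.1.** Steps 1 and 2 use only Assumptions 1–3 and the first half of (3.5). Under those assumptions, a proper GFD satisfies (3.4) *if and only if* $t_n=R_n(\|h\|>M_n)\to0$ in probability for every $M_n\to\infty$. Necessity follows from tightness of $\Delta_n$. For sufficiency, take $M_n$ from Step 2. Then

$$
T_n=t_n\int f_n\le t_n\{Z_n+o_P(1)+T_n\},
$$

and $Z_n=O_P(1)$, so $T_n=o_P(1)$. The remaining assumptions therefore serve only to confine the GFD to the $n^{-1/2}$ scale.

### 3.4. Independent and identically distributed observations

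Suppose the observations are i.i.d. with one-observation density $k_\theta$. The model is differentiable in quadratic mean (DQM) at $\theta_0$, with score $\dot\ell$, if

$$
\sqrt{k_{\theta_0+v}}=\sqrt{k_{\theta_0}}+\tfrac12v^\top\dot\ell\sqrt{k_{\theta_0}}+o(\|v\|)\quad\text{in }L^2 .
$$

In that case $I=E\dot\ell\dot\ell^\top$ is finite. If $I$ is nonsingular, Assumption 1 holds with $\Delta_n=n^{-1/2}\sum_i\dot\ell(Y_i)$ (van der Vaart, 1998, Theorem 7.2). Here the testing condition can be kept as printed.

**Corollary 3.2.** *Let the model be i.i.d. and DQM at $\theta_0$, with nonsingular $I$, and let Assumptions 2–5 and 6(a) hold. Suppose that, for some $b,K_0>0$, $J(\mathbf Y,\theta)\le K_0$ throughout $\|\theta-\theta_0\|\le b$ with probability tending to one. Then (3.4) holds. The condition on $J$ is automatic if $\liminf D_n>0$.*

*Proof.* The last assertion follows from Assumptions 2 and 3. On the ball of radius $b$, replace $(p^1_\theta,p^2_\theta,\gamma)$ by $(p_\theta,1,K_0)$. Assumptions 4, 5 and 6(a) persist, 6(b) now holds, and $q_\theta=p_\theta$ on that ball. We verify Assumption 5′ with the truncated score test of van der Vaart (1998, Lemma 10.3).

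Choose $K$ so large that $\tau=\dot\ell\,1\{\|\dot\ell\|\le K\}$ has $E\tau\dot\ell^\top$ nonsingular. Squaring the DQM expansion gives $k_{\theta_0+v}-k_{\theta_0}=v^\top\dot\ell\,k_{\theta_0}+o(\|v\|)$ in $L^1$. Hence there are $a>0$ and $0<\varepsilon\le b\wedge1$ such that

$$
\|E_{\theta_0+v}\tau-E\tau\|\ge2a\|v\|\qquad\text{for }\|v\|\le\varepsilon.
$$

Let $\bar\tau_n$ be the sample mean of $\tau$, and reject when $\|\bar\tau_n-E\tau\|>aM_n/\sqrt n$. The size tends to zero by Chebyshev's inequality. For $M_n/\sqrt n\le\|v\|\le\varepsilon$, acceptance implies $\|\bar\tau_n-E_{\theta_0+v}\tau\|\ge a\|v\|$. By Hoeffding's inequality for each coordinate, this has probability at most $2d\exp\{-na^2\|v\|^2/(2dK^2)\}$ under $\theta_0+v$. The maximum of this test and the test of Assumption 5 at distance $\varepsilon$ satisfies Assumption 5′. ∎

## 4. Examples

We now show that the amendments are needed. The examples satisfy Assumptions 1–5 in the exact form printed in BH, including the requirements omitted in Section 3.3.

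Let $\Theta=(-1,1)$ and $\theta_0=0$. Take $U_i\sim N(0,1)$ and $V_i$ uniform on the annulus $\{v\in\mathbb R^2:1\le\|v\|\le2\}$, all independent. With $O(a)$ denoting rotation through the angle $a$, use the DGA

$$
Y_i=(X_i,W_i)=\big(m_i(\theta)+U_i,\ O(\alpha(\theta))V_i\big),
$$

where $m_i$ and $\alpha$ are smooth, $m_i(0)=0$ and $|m_i|\le1$. The law of $W_i$ does not depend on $\theta$. The log-likelihood ratio and the $l_2$ Jacobian are

$$
\ell_n(\theta)=\sum_{i\le n}\big\{m_i(\theta)X_i-\tfrac12m_i(\theta)^2\big\},\qquad
J^2=\frac1n\sum_{i\le n}m_i'(\theta)^2+\alpha'(\theta)^2S_n ,
$$

where $S_n=n^{-1}\sum_i\|W_i\|^2$ lies in $[1,4]$ and tends to $5/2$ in probability.

On the sample space, take $p^2_\theta=\exp\{-\sum_ix_i^2/(16n)\}\le1$ and $p^1_\theta=p_\theta/p^2_\theta$. Jensen's inequality gives $E_\theta(p^2_\theta)^{-2}\le e^{1/4}Ee^{U_1^2/4}<2$. Both factors therefore have finite Lebesgue integrals, and by Cauchy–Schwarz,

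$$
\int(1-\delta_n)p^1_\theta\,d\mu\le\{2E_\theta(1-\delta_n)\}^{1/2}.
$$

So Assumption 4 holds if $J\le\gamma$ off $B_n$, and the testing conditions need only be checked for $p_\theta$. In Assumption 5, constant factors are absorbed by decreasing $c$ and setting $\delta_n=1$ for finitely many $n$.

In each example there is a sequence $M_n\to\infty$ such that, on $|\theta|\le M_n/\sqrt n$, the Jacobian is uniformly bounded and $m_i(\theta)=\theta$ for all $i\le n$. There $\ell_n(\theta_h)=h\Delta_n-h^2/2$ with $\Delta_n=\sqrt n\bar X_n\sim N(0,1)$, so LAN holds. This interval contributes $O_P(n^{-1/2})$ to $\Lambda_n=\int_\Theta e^{\ell_n}J\,d\theta$, while its probability under the Gaussian approximation tends to one. Consequently,

$$
\sqrt n\,\Lambda_n\xrightarrow{P}\infty\qquad\Longrightarrow\qquad\|R_n-N(\Delta_n,1)\|_{TV}\xrightarrow{P}1, \tag{4.1}
$$

and the same holds along any subsequence.

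**Example 4.1** (*Assumption 5 cannot replace Assumption 5′*). Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Take the decreasing sequences $a_i=i^{-1/2}\{\log(i+1)\}^{1/4}$ and $b_i=i^{-1/4}$, and set

$$
\alpha(\theta)=\theta,\qquad m_i(\theta)=\theta\,\big\{1-\chi(\theta/a_i)+\chi(\theta/a_i)\chi(\theta/b_i)\big\}.
$$

Then $m_i(\theta)=\theta$ if $\theta\le a_i$ or $\theta\ge2b_i$, and $m_i(\theta)=0$ if $2a_i\le\theta\le b_i$. Also $|m_i(\theta)|\le|\theta|$, and the derivatives $m_i'$ are uniformly bounded.

Thus $J$ is at least $1$ and uniformly bounded. Assumptions 2–4 and 6 hold with $D_n=a_n$, $\pi=\sqrt{7/2}$ and constant $\gamma$. Given $\varepsilon$, there is an $i_0$ such that $m_i(\theta)=\theta$ for all $i\ge i_0$ and $|\theta|\ge\varepsilon$. Reject when the mean of $X_{i_0},\dots,X_n$ exceeds $\varepsilon/2$ in absolute value. The size tends to zero, and the type II error is at most $e^{-(n-i_0+1)\theta^2/8}$. So Assumption 5 holds.

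Now let $\theta\in[b_n/2,b_n]$ and $i\le n$, and put $v_n=4\sqrt{\log(n+1)}$. If $m_i(\theta)\ne0$, then $\theta<2a_i$, so $i<v_n/\theta^2$. Hence $\sum_{i\le n}m_i(\theta)^2\le v_n$ and $E|\ell_n(\theta)|\le\sqrt{v_n}+v_n/2$. Jensen's inequality gives

$$
\sqrt n\,\Lambda_n\ge\frac{\sqrt n\,b_n}2\exp\Big\{\frac2{b_n}\int_{b_n/2}^{b_n}\ell_n\,d\theta\Big\}=\tfrac12n^{1/4}e^{-O_P(\sqrt{\log n})}\xrightarrow{P}\infty .
$$

By (4.1), the total variation distance tends to one. Here the observations are independent, and the equation generating $Y_i$ is smooth and does not depend on $n$.

**Example 4.2** (*Neither part of Assumption 6 can be omitted*). Take $m_i(\theta)=\theta$, so that the data are i.i.d., and let the angle $\alpha=\alpha_n$ depend on $n$. Then $J=(1+S_n\alpha_n'^2)^{1/2}$ lies between $|\alpha_n'|$ and $1+2|\alpha_n'|$. Rejecting when $|\bar X_n|>\varepsilon/2$ has type II error at most $e^{-n\theta^2/8}$ for $|\theta|\ge\varepsilon$. Its size tends to zero both for fixed $\varepsilon$ and for $\varepsilon=M_n/\sqrt n$. Thus Assumptions 5 and 5′ both hold.

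(a) Let $s_k\ge0$ be smooth and compactly supported in $(1-\frac1k,\,1-\frac1{k+1})$, with $\int s_k=e^{k^2}$. Put $\alpha_n'=s_1+\dots+s_n$. Assumptions 2–4 and 6(b) hold with

$$
D_n=1-\tfrac1{n+1},\qquad\pi=\big\{1+\tfrac52\big(\textstyle\sum_ks_k\big)^2\big\}^{1/2},\qquad\gamma=1 .
$$

But the support of $s_n$ contributes at least $\exp\{n^2-\sqrt n|\Delta_n|-n/2\}$ to $\Lambda_n$, so (4.1) applies.

(b) For $k\ge2$, put $n_k=2^{k^3}$. Let $s_k\ge0$ be smooth and compactly supported in $(k/\sqrt{n_k},\,(k+1)/\sqrt{n_k})$, with $\int s_k=2^{-k}$. For $n_k\le n<n_{k+1}$, put $\alpha_n'=s_k$ and $D_n=k/\sqrt n$. Assumptions 2–4 and 6(a) hold with $\pi=1$ and $\gamma=1+2\sum_ks_k$. At $n=n_k$, however,

$$
\sqrt n\,\Lambda_n\ge2^{k^3/2-k}\exp\{-(k+1)|\Delta_n|-(k+1)^2/2\}\xrightarrow{P}\infty ,
$$

so (3.4) fails along this subsequence.
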